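\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\man}{\mathcal{X}}
\newcommand{\vol}{\textup{Vol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{claim}{Claim}

\title{Counting nodal components of the critical cut-off fractional Gaussian field from its two-jet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(\man,g)$ be a closed Riemannian manifold of dimension $n\geq 1$, with Laplace eigenvalues $\lambda_j$ and real orthonormal eigenfunctions $e_j$. For independent standard Gaussians $\xi_j$, let $N_L$ count the components of the zero set of
\[
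f_L=\sum_{0<\lambda_j\leq L}\lambda_j^{-n/4}\xi_je_j\, .
\]
We give a short proof of Rivera's theorem that
\[
\E[N_L]\asymp\vol_g(\man)\frac{L^{n/2}}{\sqrt{\ln(L^{1/2})}}\, .
\]
Both bounds are read off from the law of the two-jet of $f_L$ at one point, the upper bound through Rolle's theorem and the lower bound through Taylor's formula. The only spectral input is the local Weyl law on the diagonal. Both constants depend only on $n$.
\end{abstract}

\noindent\textsc{MSC2020 subject classification: 60G15, 60G60, 58J50}

\tableofcontents

\section{Introduction}

\subsection{Setting and main result}

This note is about the \textbf{nodal components} of a random sum of Laplace eigenfunctions, meaning the connected components of its zero set. Nazarov and Sodin counted them for random spherical harmonics in~\cite{NS09}, and then for general ensembles with translation-invariant local limits in~\cite{NS16}. Gayet and Welschinger~\cite{GW17} bounded the Betti numbers of such zero sets by Morse theory. In these models, eigenvalues of size $L$ produce about $L^{n/2}$ components. Rivera~\cite{Riv19} showed that the count is smaller by a factor $\sqrt{\ln L}$ for a log-correlated model, which in dimension two is the cut-off Gaussian free field. We reprove his result by a more elementary argument.

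Let $(\man,g)$ be a smooth closed Riemannian manifold of dimension $n\geq1$. Let $(e_j)_j$ be a real orthonormal basis of $L^2(\man)$ made of Laplace eigenfunctions, with eigenvalues $\lambda_j\geq 0$, and let $(\xi_j)_j$ be independent standard Gaussians. The \textbf{cut-off fractional Gaussian field} with the critical exponent $s=n/2$ is
\[
f_L=\sum_{0<\lambda_j\leq L}\lambda_j^{-n/4}\xi_je_j\, .
\]
We write $N_L$ for its number of nodal components, and $N_L(\rho)$ for the number of those whose diameter is at most $\rho L^{-1/2}$.

\begin{theorem}\label{t.main}
There are constants $0<c<C<\infty$, depending only on $n$, and $L_0=L_0(\man,g)$ such that for all $L\geq L_0$ and $\rho\in(0,1]$,
\[
c\rho^2\,\vol_g(\man)\frac{L^{n/2}}{\sqrt{\ln(L^{1/2})}}\leq\E[N_L(\rho)]\leq\E[N_L]\leq C\,\vol_g(\man)\frac{L^{n/2}}{\sqrt{\ln(L^{1/2})}}\, .
\]
Moreover, for such $L$, zero is almost surely a regular value of $f_L$.
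\end{theorem}

\begin{remark}
The case $\rho=1$ contains all of Theorem 1.2 of~\cite{Riv19}, where $c$ and $\rho$ are allowed to depend on the manifold. A separate result of that paper, Theorem 1.3, treats the Betti numbers and the Euler characteristic and gives an explicit value for $C$. We do not reprove it.
\end{remark}

The proof in~\cite{Riv19} starts from the weighted Weyl laws of~\cite{Riv22}, including a logarithmic estimate off the diagonal. Its upper bound applies the Kac--Rice formula to the critical points of a Morse function on the zero set. Its lower bound combines the Sudakov--Fernique, Borell--TIS and FKG inequalities. None of these tools is used here.

We do borrow several ideas. Controlling a component count by integrals of negative powers of $|f|$ and $|\nabla f|$ is the method of~\cite[Section 5]{NS16}. (Total curvature gives another integral bound, see~\cite{Lin22}.) Our version charges each component for the distance to its nearest neighbor, by a closest-pair argument of the kind used to study the reach of a submanifold. It also uses a weight that is integrable in the value of $f$, which is what produces the logarithm. The lower bound is a barrier argument in the sense of~\cite{NS09}, and the idea of paying $1/\sqrt{\ln L}$ to hold the field near zero at one point is Rivera's~\cite{Riv19}. Our barrier is just the second-order Taylor polynomial.

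\subsection{Proof strategy}\label{ss.strategy}

We take from spectral theory only the classical, unweighted local Weyl law on the diagonal. It is due to H\"ormander~\cite{Hor68} when no derivatives are present.

\begin{theorem}[{\cite[Theorem 2.3]{GW17}}; see also~\cite{Xu04}]\label{t.weyl}
Let $P,Q$ be real differential operators on $\man$ whose orders add up to $k$, with principal symbols $p,q$ (the symbol of $\partial_a$ being $i\xi_a$). As $t\to\infty$, uniformly in $x\in\man$,
\[
\sum_{\lambda_j\leq t}Pe_j(x)\,Qe_j(x)=\frac{1}{(2\pi)^n}\int_{|\xi|^2\leq t}p(x,\xi)\overline{q(x,\xi)}\,d\xi+O\big(t^{(n+k-1)/2}\big)\, ,
\]
where $|\xi|$ and $d\xi$ are the norm and the Lebesgue measure that $g$ induces on $T_x^*\man$.
\end{theorem}

From now on we write
\[
f=f_L,\qquad \sigma=\sqrt{\ln(L^{1/2})}\, ,
\]
and \textbf{we work in the rescaled metric $Lg$}. Distances, open balls $B(x,r)$, norms, covariant derivatives and volumes all refer to it. In particular $\vol(\man)=L^{n/2}\vol_g(\man)$. The letters $c,C$ denote positive constants that depend only on $n$ and may change from line to line.

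We always assume that $L$ exceeds a threshold depending only on $(\man,g)$. By compactness, we may then suppose that $\sigma\geq1$ and that each ball $B(x,3)$ carries normal coordinates in which the metric lies between $1/2$ and $2$ times the Euclidean one. Hence
\begin{equation}\label{e.volume}
cr^n\leq\vol(B(x,r))\leq Cr^n\qquad(0<r\leq 3)\, .
\end{equation}

For $u\in C^\infty(\man)$ and $x\in\man$, set
\[
M_u(x)=1+\max_{1\leq m\leq 3}\ \sup_{B(x,2)}|\nabla^mu|\, .
\]
This involves the derivatives of $u$ but not its values. Using an orthonormal frame at $x$, define also the normalized two-jet
\[
J(x)=\big(f(x)/\sigma,\ \nabla f(x),\ \nabla^2f(x)\big)\in\R\times\R^n\times\textup{Sym}_n(\R)\, .
\]
The next statement holds everything we need to know about the field. It says that the value is spread over a range of size $\sigma$, while the derivatives are of size one.

\begin{proposition}\label{p.jet}
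For every $x\in\man$:
\begin{enumerate}
\item the vector $J(x)$ has a density $\varphi_x$ with $ce^{-C|v|^2}\leq\varphi_x(v)\leq Ce^{-c|v|^2}$;
\item $\E\big[M_f(x)^{n+1}\,\big|\,J(x)\big]\leq C(1+|J(x)|)^{n+1}$.
\end{enumerate}
\end{proposition}

The upper bound comes from a deterministic inequality. For $u\in C^\infty(\man)$, let
\[
W_u=\frac{M_u^{n+1}}{|u|^{1/2}\,(1+|u|)\,|\nabla u|^{n-1}}\in(0,+\infty]\, ,
\]
where the factor $|\nabla u|^{n-1}$ is read as $1$ if $n=1$.

\begin{proposition}\label{p.count}
Let $u\in C^\infty(\man)$ satisfy $\int_\man W_u<\infty$. Then zero is a regular value of $u$, and $u^{-1}(0)$ has at most $C\int_\man W_u$ connected components.
\end{proposition}

The lower bound comes from the small spheres that surround local minima lying just below level zero.

\begin{proposition}\label{p.small}
There is $r_0=r_0(n)\in(0,1]$ such that, for all $x\in\man$ and $0<r\leq r_0$, the ball $B(x,r)$ contains a nodal component of $f$ with probability at least $cr^{n+2}/\sigma$.
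\end{proposition}

These three propositions are proved in Sections~\ref{s.jet}, \ref{s.upper} and~\ref{s.lower} respectively.

\section{Proof of the main result}

We first deduce Theorem~\ref{t.main} from the propositions of Subsection~\ref{ss.strategy}.

\begin{proof}[Proof of Theorem~\ref{t.main}]
For the upper bound, fix $x$ and condition on $J(x)=v=(v_0,v_1,v_2)$. By Proposition~\ref{p.jet},
\begin{align*}
\E[W_f(x)]&\leq C\int\frac{(1+|v|)^{n+1}e^{-c|v|^2}}{|\sigma v_0|^{1/2}(1+|\sigma v_0|)\,|v_1|^{n-1}}\,dv\\
&\leq C\int_\R\frac{dv_0}{|\sigma v_0|^{1/2}(1+|\sigma v_0|)}\ \int_{\R^n}\frac{e^{-c|v_1|^2/2}}{|v_1|^{n-1}}\,dv_1\ \leq\ \frac C\sigma\, .
\end{align*}
Indeed, the integral over $\R$ equals $2\pi/\sigma$, and the integral over $\R^n$ is finite. So $\E\int_\man W_f\leq C\vol(\man)/\sigma$. Proposition~\ref{p.count} now shows that zero is almost surely a regular value\footnote{The counts $N_L$ and $N_L(\rho)$ are therefore measurable. The coefficient vectors for which zero is a regular value form an open set of full measure, on which the components vary continuously.} and that
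\[
\E[N_L]\leq C\vol(\man)/\sigma\, .
\]

For the lower bound, let $r=\rho r_0/2$ and take a maximal family of points $x_i$ at mutual distances at least $2r$. The balls $B(x_i,2r)$ cover $\man$, so by~\eqref{e.volume} there are at least $cr^{-n}\vol(\man)$ such points. The balls $B(x_i,r)$ are disjoint, and their diameter for the original metric $g$ is at most $\rho L^{-1/2}$. Summing Proposition~\ref{p.small} over them gives
\[
\E[N_L(\rho)]\geq cr^{-n}\vol(\man)\cdot r^{n+2}/\sigma\geq c\rho^2\vol(\man)/\sigma\, .
\]
Since $\vol(\man)=L^{n/2}\vol_g(\man)$, the theorem follows.
\end{proof}

\section{The two-jet of the field}\label{s.jet}

This section proves Proposition~\ref{p.jet}. We sum the Weyl law by parts and then apply Gaussian regression.

\begin{proof}[Proof of Proposition~\ref{p.jet}]
Cover $\man$ by finitely many compact sets, each with a smooth $g$-orthonormal frame $(E_a)$ on a neighborhood. For a word $I=(a_1,\dots,a_m)$ of length $|I|=m\leq4$, possibly empty, put
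\[
D_Iu=\nabla^mu(E_{a_1},\dots,E_{a_m})\, .
\]
This operator has principal symbol $(i\xi)^I=i^m\xi_{a_1}\cdots\xi_{a_m}$. The metrics $g$ and $Lg$ have the same Levi-Civita connection, so the components of $\nabla^mu$ in the corresponding $Lg$-orthonormal frame are $\nabla_Iu=L^{-m/2}D_Iu$.

Fix two words $I,I'$ and let $k=|I|+|I'|$. Let $\lambda_*$ be the smallest positive eigenvalue. By Theorem~\ref{t.weyl} in polar coordinates, uniformly in $x$ and $t\geq\lambda_*$,
\[
A(t):=\sum_{0<\lambda_j\leq t}D_Ie_j(x)\,D_{I'}e_j(x)=\frac{b}{n+k}\,t^{(n+k)/2}+O\big(t^{(n+k-1)/2}\big)\, ,
\]
where $b=(2\pi)^{-n}\int_{S^{n-1}}(i\omega)^I\overline{(i\omega)^{I'}}\,d\omega$. The zero eigenvalue has been absorbed in the error term. Summation by parts gives
\begin{align*}
\E[D_If(x)\,D_{I'}f(x)]&=L^{-n/2}A(L)+\frac n2\int_{\lambda_*}^Lt^{-n/2-1}A(t)\,dt\\
&=\begin{cases}b\,\sigma^2+O(1)&\text{if }k=0\, ,\\[2pt]
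\frac bk\,L^{k/2}+O\big(L^{(k-1)/2}\ln L\big)&\text{if }k\geq1\, .\end{cases}
\end{align*}
Thus, uniformly in $x$ as $L\to\infty$, we have $\E[f(x)^2]/\sigma^2\to|S^{n-1}|/(2\pi)^n$ and
\begin{equation}\label{e.cov}
\E[\nabla_If(x)\,\nabla_{I'}f(x)]\longrightarrow\frac bk=\frac1{(2\pi)^n}\int_{|\xi|\leq1}(i\xi)^I\overline{(i\xi)^{I'}}\,\frac{d\xi}{|\xi|^n}\qquad(k\geq1)\, .
\end{equation}
These limits depend only on $n$, $I$ and $I'$. The manifold affects only the speed of convergence.

Taking $I$ empty in~\eqref{e.cov} shows that the covariances of $f(x)/\sigma$ with the derivatives tend to zero. The covariance matrix of $(\nabla f(x),\nabla^2f(x))$ tends to the Gram matrix of the linearly independent monomials $i\xi_a$ and $-\xi_a\xi_{a'}$ ($a\leq a'$) in an $L^2$ space, and this matrix is positive definite. So for large $L$,
\begin{equation}\label{e.nondeg}
c\,\textup{Id}\leq\textup{Cov}(J(x))\leq C\,\textup{Id}\, .
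\end{equation}
This proves the first point.

For the second point, recall Morrey's inequality for the exponent $n+1>n$ (see~\cite[Section 5.6.2]{Eva10}). Read in normal coordinates, it states that every Lipschitz function $h$ satisfies
\[
\sup_{B(x,2)}|h|^{n+1}\leq C\int_{B(x,2)}\big(|h|^{n+1}+|\nabla h|^{n+1}\big)\, .
\]
Apply it to $h=|\nabla^mf|$ for $m=1,2,3$. Since $|\nabla h|\leq|\nabla^{m+1}f|$ almost everywhere, we get
\[
M_f(x)^{n+1}\leq C+C\sum_{m=1}^4\int_{B(x,2)}|\nabla^mf|^{n+1}\, .
\]
It therefore suffices to prove the bound of the second point with $M_f(x)$ replaced by $|Y|$, where $Y=\nabla_If(y)$, $y\in\man$ and $1\leq|I|\leq4$. By Gaussian regression,
\[
Y=\langle\beta,J(x)\rangle+Y'\, ,
\]
with $\beta$ deterministic and $Y'$ a centered Gaussian independent of $J(x)$. Both terms have variance at most $\E[Y^2]$, and $\E[Y^2]\leq C$ by~\eqref{e.cov}. Then~\eqref{e.nondeg} forces $|\beta|\leq C$, so $\E\big[|Y|^{n+1}\,\big|\,J(x)\big]\leq C(1+|J(x)|)^{n+1}$.
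\end{proof}

\section{The upper bound}\label{s.upper}

Here we prove Proposition~\ref{p.count}, with no use of probability. The idea is that a component at distance $r$ from another one has a point where the gradient is of order at most $r$, and such a point contributes a fixed amount to $\int W_u$.

\begin{proof}[Proof of Proposition~\ref{p.count}]
Write $Z=u^{-1}(0)$ and $M=M_u$.

\begin{claim}\label{cl.mass}
Let $z\in Z$ and $0<r\leq1$ be such that
\begin{equation}\label{e.flat}
|\nabla u(z)|\leq rM(y)\quad\text{for all }y\in B(z,r)\, .
\end{equation}
Then $\int_{B(z,r/2)}W_u\geq c$.
\end{claim}

\begin{proof}
Let $y\in B(z,r)$. The minimizing geodesic from $z$ to $y$ stays in $B(y,2)$, where $|\nabla^2u|\leq M(y)$. So $|\nabla u|\leq2rM(y)$ along it. As $u(z)=0$, this gives $|u(y)|\leq2r^2M(y)$, and in particular $1+|u(y)|\leq3M(y)$. Hence, at $y$,
\[
W_u\geq\frac{M^{n+1}}{(2r^2M)^{1/2}\cdot3M\cdot(2rM)^{n-1}}\geq cr^{-n}\, .
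\]
Integrate over $B(z,r/2)$ and use~\eqref{e.volume}.
\end{proof}

A point $z\in Z$ with $\nabla u(z)=0$ would satisfy~\eqref{e.flat} for arbitrarily small $r$, and the claim would contradict the integrability of $W_u$. So zero is a regular value, and $Z$ is a compact hypersurface with finitely many components. For each component $\Sigma$, set
\[
r_\Sigma=\min\{1,\textup{dist}(\Sigma,Z\setminus\Sigma)\}>0\, ,
\]
where the distance to the empty set is infinite. We now find $z_\Sigma\in\Sigma$ such that~\eqref{e.flat} holds for the pair $(z_\Sigma,r_\Sigma)$.

If $r_\Sigma=1$, any point of $\Sigma$ works, by the definition of $M$. Otherwise, let $\gamma:[0,r_\Sigma]\to\man$ be a shortest unit-speed geodesic from $\Sigma$ to $Z\setminus\Sigma$, and put $z_\Sigma=\gamma(0)$ and $\psi=u\circ\gamma$. Being shortest, $\gamma$ leaves $\Sigma$ orthogonally, so $|\psi'(0)|=|\nabla u(z_\Sigma)|$. Since $\psi$ vanishes at both endpoints, Rolle's theorem provides a zero of $\psi'$. For every $y\in B(z_\Sigma,r_\Sigma)$ the geodesic $\gamma$ lies in $B(y,2)$, and therefore
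\[
|\nabla u(z_\Sigma)|=|\psi'(0)|\leq r_\Sigma\max|\psi''|\leq r_\Sigma M(y)\, .
\]
This is~\eqref{e.flat}.

For distinct components, $\textup{dist}(z_\Sigma,z_{\Sigma'})\geq\max\{r_\Sigma,r_{\Sigma'}\}$, so the balls $B(z_\Sigma,r_\Sigma/2)$ are pairwise disjoint. By Claim~\ref{cl.mass}, each contributes at least $c$ to $\int_\man W_u$.
\end{proof}

\section{The lower bound}\label{s.lower}

It remains to prove Proposition~\ref{p.small}. We prescribe the two-jet at the center of the ball, and bound the Taylor remainder by $M_f$.

\begin{proof}[Proof of Proposition~\ref{p.small}]
For $0<r\leq1$, consider the event
\[
\mathcal A=\big\{-r^2<f(x)<0,\quad|\nabla f(x)|<r,\quad6\,\textup{Id}<\nabla^2f(x)<7\,\textup{Id}\big\}\, .
\]
It says that $J(x)$ belongs to a certain set, which has Lebesgue measure $cr^{n+2}/\sigma$ and lies in a ball of radius $C$. By the first point of Proposition~\ref{p.jet}, $\prob[\mathcal A]\geq cr^{n+2}/\sigma$. By the second point and Markov's inequality, there is $K=K(n)\geq1$ such that $\prob[M_f(x)\leq K\mid J(x)]\geq1/2$ on $\mathcal A$. Hence
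\[
\prob\big[\mathcal A\cap\{M_f(x)\leq K\}\big]\geq cr^{n+2}/\sigma\, .
\]

Set $r_0=1/K$, let $r\leq r_0$, and suppose that this last event occurs. For every unit vector $w\in T_x\man$, Taylor's formula along the geodesic $t\mapsto\exp_x(tw)$ gives
\[
f(\exp_x(rw))\geq-r^2-r^2+3r^2-\frac{Kr^3}6\geq\frac56r^2\, .
\]
So $f$ is negative at $x$ and positive on $\partial B(x,r)$. It thus vanishes at some point of $B(x,r)$. The nodal component of that point does not meet $\partial B(x,r)$, so it is contained in $B(x,r)$.
\end{proof}

\begin{thebibliography}{Hor68}

\bibitem[Eva10]{Eva10}
L.~C. Evans. \emph{Partial differential equations}. Second edition, American Mathematical Society, 2010.

\bibitem[GW17]{GW17}
D.~Gayet and J.-Y. Welschinger. Betti numbers of random nodal sets of elliptic pseudo-differential operators. \emph{Asian J. Math.} 21 (2017). arXiv:1406.0934.

\bibitem[H\"or68]{Hor68}
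L.~H\"ormander. The spectral function of an elliptic operator. \emph{Acta Math.} 121 (1968), 193--218.

\bibitem[Lin22]{Lin22}
Z.~Lin. On the topology of Gaussian random zero sets. arXiv:2205.01065.

\bibitem[NS09]{NS09}
F.~Nazarov and M.~Sodin. On the number of nodal domains of random spherical harmonics. \emph{Amer. J. Math.} 131 (2009), 1337--1357.

\bibitem[NS16]{NS16}
F.~Nazarov and M.~Sodin. Asymptotic laws for the spatial distribution and the number of connected components of zero sets of Gaussian random functions. \emph{Zh. Mat. Fiz. Anal. Geom.} 12 (2016), 205--278.

\bibitem[Riv19]{Riv19}
A.~Rivera. Expected number of nodal components for cut-off fractional Gaussian fields. \emph{J. London Math. Soc.} 99 (2019), 629--652. Theorem numbers refer to arXiv:1801.06999.

\bibitem[Riv22]{Riv22}
A.~Rivera. Weighted local Weyl laws for elliptic operators. \emph{Ann. Fac. Sci. Toulouse Math.} 31 (2022), 423--490.

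\bibitem[Xu04]{Xu04}
B.~Xu. Derivatives of the spectral function and Sobolev norms of eigenfunctions on a closed Riemannian manifold. \emph{Ann. Global Anal. Geom.} 26 (2004), 231--252.

\end{thebibliography}

\end{document}
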